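# Quantum Mechanics from One Intrinsic Relation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen (2018) describes the quantum state of spinless particles by four relations on regions of Newtonian space-time, and leaves the dynamics open. In this paper, I show that one two-place relation on regions of Galilean space-time suffices for the state and the dynamics together. Ten axioms, none of which quantifies over abstract objects, hold if and only if the relation is represented by a regular solution of the $N$-particle Schrödinger equation. The result covers bosons and fermions of any spin, wave functions with nodes, and the Coulomb interaction. The relation fixes the ratio of mass to Planck's constant, the spin, the potential up to a constant, and the wave function up to gauge. The Born probabilities are definable from it, and the theory is deterministic. It needs no standard of rest, direction of time, spin basis, or particle labels.

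*Keywords: nominalism, intrinsic physical theory, Schrödinger equation, spin, identical particles, Galilean invariance, comparativism, foundations of measurement.*

## 1 Introduction

Field (1980) showed how to state Newtonian gravitation theory in terms of relations among parts of space-time, with numbers entering only through representation theorems. Malament (1982) doubted that anything similar could be done for quantum mechanics. A reply has to answer two questions:

1. Which relations among concrete things does the wave function represent?
2. Which laws about those relations does the Schrödinger equation express?

Chen (2018) answers the first question for a scalar wave function in a space-time with absolute rest. He lists the dynamics, spin, Galilean relativity, and determinism as topics for future work. I know of no later account that settles them.

I will answer both questions with one primitive. Its relata are regions that I call *tracks*, which join one configuration of $N$ points to another. The primitive says that the interference along one track is at least as constructive as the interference along another. Tracks are useful because they can be bent. By bending a track we can shift its phase by any amount, so the richness needed for measurement comes from the geometry, and need not be assumed of the wave function.

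I first describe the framework and the remaining obstacles (§2). I then give the axioms and theorems (§3), and turn to determinism and realism about the wave function (§4). The main result is Theorem 3.7.

## 2 Field's Framework and the Remaining Obstacles

### 2.1 The Framework

I take over Field's theory of Galilean space-time (1980, chs. 4 and 6). Its variables range over points and regions. Its primitives are parthood, betweenness, simultaneity, and spatial congruence. Throughout, models are *standard*: the regions correspond to all the nonempty sets of points.

Such a model has coordinates in $\mathbb R\times\mathbb R^3$ in which the primitives have their usual meanings. They are unique up to

$$(t,x)\mapsto(\lambda_0t+t_0,\ \lambda_1Ox+ut+x_0),\qquad \lambda_0\neq0,\ \lambda_1>0,\ O\in O(3).\tag{1}$$

Call such a coordinate system a *frame*. Five points fix a frame, so quantification over frames is quantification over points.

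The following lemma lets me write the axioms in ordinary notation. The method is familiar from Field (1980), Shapiro (1983), and Burgess (1984).

**Lemma 2.1 (Geometric Calculus).** *Relative to a frame, the language can express quantification over real numbers, natural numbers, and real functions of at most three variables. For definable functions of any fixed number of variables, it can express limits, derivatives, integrals of continuous functions over boxes, and integrals of nonnegative continuous functions over definable open sets.*

*Proof.* The points of an axis form a complete ordered field under the usual constructions with parallels. The natural numbers form the least region of that axis containing $0$ and closed under adding $1$. The graph of a function of at most three variables is a region. This gives finite sequences and definitions by recursion. Limits and derivatives have their $\epsilon$–$\delta$ definitions.

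The cubes of a finite grid can be enumerated by the digits of a natural number, so Riemann sums are defined by recursion. An integral over a box is their limit. An integral over an open set is the supremum of the lower sums over grid cubes contained in it. ∎

Thus a "number" in an axiom is a ratio of segments, and a "complex number" is a pair of such ratios.

### 2.2 The Obstacles

Chen's primitives relate *N-regions*, which are fusions of $N$ simultaneous points. Two of them compare and add amplitudes. The other two express the cyclic order of phases and the congruence of phase differences. Apart from the missing dynamics, the account faces three obstacles.

The first concerns the axioms. The last clause of Chen's (K8) requires every phase interval to close up after finitely many repetitions. Every phase difference is then a rational multiple of $2\pi$. A continuous phase with that property is locally constant. So the axioms, as printed, exclude every differentiable wave function with a nonzero probability current. The clause could presumably be weakened, but the example shows why we should prove that our axioms are necessary as well as sufficient.

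The second concerns invariance. A Galilean boost multiplies the wave function by a phase that varies with position. Adding a constant to the potential multiplies it by a phase that varies with time. Both operations change the phase relations, which therefore encode a standard of rest and a zero of energy.

The third concerns electrons. An antisymmetric wave function assigns a value to an unordered N-region only up to sign, so it does not fix the phase relations. Moreover, treating spin one component at a time requires a choice of basis.

## 3 An Intrinsic and Nominalistic Account of Quantum Mechanics

### 3.1 The Mathematics to Be Recovered

Fix $N\geq1$ and, for now, a frame. Let

$$\mathcal C=\{x\in(\mathbb R^3)^N:x_i\neq x_j\text{ for }i\neq j\},\qquad X=\mathbb R\times\mathcal C.$$

An element of $X$ is a labelled N-region. Write $a<b$ when $a$ is earlier than $b$.

For spin $s\in\{0,\frac12,1,\dots\}$, let $W=(\mathbb C^{2s+1})^{\otimes N}$, of dimension $d=(2s+1)^N$. Let $U$ be the irreducible representation of $\Gamma=SU(2)^N$ on $W$. Inner products are linear in the second argument. A permutation $\sigma$ acts on $X$ by relabelling, and on $W$ by the operator $P_\sigma$ that permutes the factors.

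A *wave function* is a $C^2$ map $\Psi:X\to W$, not identically zero, such that

$$\Psi(\sigma a)=\varepsilon(\sigma)P_\sigma\Psi(a),\tag{2}$$

where $\varepsilon$ is either identically $1$ (bosons) or the sign (fermions).

A *pair potential* is a function $V(x)=\sum_{i<j}v(|x_i-x_j|)$, where $v$ is real and smooth on $(0,\infty)$ and $|v(r)|\leq C(1+1/r)$ for some $C$. The Coulomb, Yukawa, and zero potentials are examples. With $\mu=m/\hbar>0$, and a factor $1/\hbar$ absorbed into $V$, the Schrödinger equation is

$$i\partial_t\Psi=H\Psi,\qquad H=-\frac1{2\mu}\Delta+V.\tag{3}$$

A *regular solution* is a wave function that satisfies (3) on $X$ and for which $\int_{\mathcal C}(|\Psi|^2+|\nabla\Psi|^2)\,\mathrm dx$ is bounded on bounded time intervals.

**Lemma 3.1.** *Every regular solution satisfies $\Psi(t)=e^{-itH}\Psi(0)$. Conversely, every nonzero bosonic or fermionic state with bounded spectral support for $H$ generates a regular solution. Such states are dense in the respective Hilbert spaces.*

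Proof: see Appendix, Step 8.

### 3.2 Tracks

We need three kinds of region.

- A *flag* is the fusion of two perpendicular segments of unequal length that lie in one instant and share an endpoint, its *base*.
- A *strand* is the region swept out by a continuously varying flag during a closed interval of positive duration, while its base follows a polygonal world-line.
- A *track* is the fusion of $N$ disjoint strands over the same interval.

The strands of a track are its connected components. Their bases at the two extreme instants form two N-regions, the *ends* of the track. A track is *straight* if the world-lines of its bases are straight. Tracks are just parts of space-time, and nothing is assumed to travel along them.

The directions of a flag's two arms undergo a continuous rotation along a strand. The *turn* of the strand is this path of rotations, up to deformation with its endpoints fixed. Turns form the group $SU(2)$.

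So a track with labelled strands determines a polygonal path $x(t)$ in $\mathcal C$, from some $a$ to some $b>a$, and an element $g\in\Gamma$. Every such path and every $g$ arise in this way, since flags can be made small. The *action* of the track is

$$S(\gamma)=\int\Big(\frac\mu2|\dot x|^2-V(x)\Big)\mathrm dt.$$

Two tracks are *variants* if their strands can be paired so that paired strands have the same two end bases and the same turn. For variants, the *lag* is $\varphi(\delta,\gamma)=S(\delta)-S(\gamma)$. The lag is unaffected by boosts and by adding a constant to $V$.

The theory has one primitive beyond the geometry:

- A two-place relation on tracks, Interference–Geq ($\succeq$).

Interpretation: take the wave function at one end of $\gamma$ and carry it along the track, advancing its phase by the action and rotating each spin with its flag. Add the result to the wave function at the other end. The cross term in the squared norm of the sum is $2\operatorname{Re}K_\Psi(\gamma)$, where

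$$K_\Psi(\gamma)=e^{iS(\gamma)}\langle\Psi(b),U(g)\Psi(a)\rangle.\tag{4}$$

By (2), this does not depend on the labelling. Say that $(\mu,V,s,\Psi)$ *represents* $\succeq$ if $\succeq$ relates only tracks and

$$\gamma\succeq\delta\iff\operatorname{Re}K_\Psi(\gamma)\geq\operatorname{Re}K_\Psi(\delta).$$

The axioms below contain three parameters: $\mu>0$, a pair potential $V$, and a real $s\geq0$. These and the frame will be bound by quantifiers in §3.5.

### 3.3 Fringe Structure

Write $\sim$ and $\succ$ for the symmetric and strict parts of $\succeq$, and define:

1. A *crest* is a track that is $\succeq$ all its variants.
2. A crest is *bright* if it is $\succ$ some variant.
3. A *$\xi$-variant* of $p$ is a variant $\gamma$ with $\cos\varphi(\gamma,p)=\xi$.

The first four axioms say that variants display interference fringes, and that any two fringe patterns are proportional.

**F1 (Order).** $\succeq$ relates only tracks and is transitive and connected on them. Not all tracks are equivalent.

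**F2 (Crests).** Every track has a crest among its variants.

**F3 (Fringes).** If $\gamma$ is a $\xi$-variant and $\delta$ a $\xi'$-variant of the same bright crest, then $\gamma\succeq\delta$ iff $\xi\geq\xi'$.

**F4 (Matching).** If $p\succeq q$ are crests, there is an $r\in[0,1]$ such that, for every $\xi$, each $\xi$-variant of $q$ is equivalent to each $r\xi$-variant of $p$.

**Theorem 3.2 (Fringe Representation and Uniqueness Theorem).** *F1–F4 hold iff there is a complex function $K$ on tracks, not identically zero, such that*

1. *$\gamma\succeq\delta\iff\operatorname{Re}K(\gamma)\geq\operatorname{Re}K(\delta)$;*
2. *$K(\delta)=e^{i\varphi(\delta,\gamma)}K(\gamma)$ whenever $\delta$ and $\gamma$ are variants.*

*The function $K$ is unique up to a positive factor. For any bright crest $p_0$, the ratio $K(\gamma)/K(p_0)$ is explicitly definable from $\succeq$, the geometry, and the parameters.*

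Proof: see Appendix, Step 1.

In the remaining axioms, "$K(\gamma)$" abbreviates this defined ratio. Each axiom is unchanged when $K$ is multiplied by a positive constant, so the choice of $p_0$ does not matter.

### 3.4 The Quantum State

Let $K_\gamma(g)$ be the value of $K$ on a track that has the world-lines of $\gamma$ and the turns $g$. Any two such tracks are variants with zero lag, so this is well defined. Put

$$\|\gamma\|^2=d\int|K_\gamma(g)|^2\,\mathrm dg,\qquad d=(2s+1)^N,$$

where the integral is the invariant average over turns.

**Q1 (Spin).** $K_\gamma$ is twice continuously differentiable. For each strand, its second derivatives with respect to the angles of further rotation about three perpendicular axes sum to $-s(s+1)K_\gamma$.

**Q2 (Ends).** For each N-region $a$, $\|\gamma\|$ tends to a finite limit $\rho(a)$ when one end of $\gamma$ is $a$ and the other approaches $a$. Every track with ends $a$ and $b$ satisfies $\|\gamma\|^2=\rho(a)\rho(b)$.

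**Q3 (Composition).** Suppose that $\alpha$ stops at the N-region $b$ where $\beta$ starts, and that the world-lines of $\gamma$ are those of $\alpha$ continued by those of $\beta$. Then

$$d\int K_\alpha(h)K_\beta(gh^{-1})\,\mathrm dh=\rho(b)K_\gamma(g).$$

**Q4 (Smoothness).** On straight tracks with fixed turns, $K$ is a twice continuously differentiable function of the ends.

The integral in Q3 averages over the ways of dividing a total turn between the two parts of a track.

**Theorem 3.3 (State Representation Theorem).** *F1–F4 and Q1–Q4 hold with parameters $\mu,V,s$ iff $2s$ is an integer and there is a wave function $\Psi$ such that $(\mu,V,s,\Psi)$ represents $\succeq$.*

**Theorem 3.4 (State Uniqueness Theorem).** *In a given frame, $(\mu,V,s,\Psi)$ and $(\mu',V',s',\Psi')$ represent the same relation iff there are $E\in\mathbb R$ and $z\in\mathbb C\setminus\{0\}$ such that*

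$$\mu'=\mu,\qquad s'=s,\qquad V'=V+E,\qquad\Psi'=z\,e^{-iEt}\Psi.$$

Proofs: see Appendix, Steps 2–5.

No axiom mentions spin space or symmetry under permutations. The spinor structure and the alternative between bosons and fermions are conclusions of Theorem 3.3. Theorem 3.4 identifies the gauge freedoms as exactly three: the normalization, the overall phase, and the zero of energy. The constant $z$ is global even if nodes disconnect the set where $\Psi\neq0$.

### 3.5 Dynamics and Probability

Consider a straight track of duration $\tau$ and one of its ends. Hold the other end and the turns fixed. Let $DK$ be the rate of change of $K$ as the track is prolonged along itself at the chosen end. Let $\nabla K$ and $\Delta K$ be the gradient and Laplacian of $K$ with respect to spatial displacements of the $N$ bases at that end.

**D1 (Wave Law).** As a straight track is shortened towards the chosen end, with the turns held fixed,

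$$i\Big(DK+\frac{3N}{2\tau}K\Big)-\frac1{2\mu}\Delta K\longrightarrow0.$$

Where $\rho(a)>0$, let $\eta(a)$ be the limit of $\rho(a)^{-1}d\int|\nabla K_\gamma(g)|^2\,\mathrm dg$ as a track at rest in the frame is shortened towards its end $a$.

**D2 (Finite Energy).** The integral of $\rho+\eta$ over the N-regions with $\rho>0$ at an instant is bounded on bounded time intervals.

D1 has the same form at both ends of a track and at every velocity. It has no potential term, because the potential is already recorded in the fringes.

**Theorem 3.5 (Dynamical Representation Theorem).** *If $(\mu,V,s,\Psi)$ represents $\succeq$, then D1 and D2 hold iff $\Psi$ is a regular solution of (3).*

**Theorem 3.6 (Invariance Theorem).** *A relation represented by a regular solution in one frame is represented by a regular solution in every frame.*

Proofs: see Appendix, Steps 6 and 7.

By Theorem 3.4, the representation in the new frame is unique up to gauge. So the phase factor that accompanies a boost (Bargmann 1954) and the antiunitarity of time reversal are forced by the requirement that one relation be represented in both frames.

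Let NQM be the statement that there are a frame and parameters $\mu,v,s$ for which F1–F4, Q1–Q4, D1, and D2 hold. To impose a particular force law, one restricts $v$, for instance to multiples of $1/r$.

**Theorem 3.7 (Nominalization Theorem).** *For each $N$:*

1. *NQM is a single finite sentence whose variables range over points and regions, and whose only non-geometric primitive is $\succeq$.*
2. *A standard model of the geometry, equipped with $\succeq$, satisfies NQM iff $\succeq$ is represented by a regular solution. The representation then exists in every frame, and is unique in the sense of Theorem 3.4.*
3. *The joint Born density for positions and spin components is definable in the same language. So is the Born probability of every definable open family of N-regions at an instant.*

Proof: see Appendix, Step 9.

By part 2, every standard model of NQM expands to a model of the wave-function theory, and every such model yields one of NQM. The two theories therefore have the same semantic consequences in the nominalistic language.

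### 3.6 Comparisons with Earlier Accounts

Chen's account is the closest, and I take from it the idea of treating configurations as regions of physical space-time. His four relations can be recovered from mine. For spinless bosons, choose a frame and a zero of energy. Then $e^{-iS}K$ is a positive multiple of $\Psi(a)\overline{\Psi(b)}$ for $a<b$, and it extends to all pairs by continuity and conjugation. Its argument gives his phase relations away from nodes, and $\sqrt\rho$ gives his amplitude relations.

Balaguer (1996) approaches Malament's problem through propensities. Arntzenius and Dorr (2012) nominalize differential geometry, in part by admitting further concrete spaces. The present account needs neither.

Several ingredients come from physics. The phase $e^{iS}$ is Feynman's (1948), and the use of path-dependent quantities to remove gauge freedom goes back at least to Mandelstam (1962). Ciaglia et al. (2021) study scalar functions on histories of the form $\sqrt{p(a)p(b)}\,e^{iS}$. They note modulus and factorization identities that are the spinless forms of those in Q2 and Q3. Flags are a standard picture of spinors (Penrose and Rindler 1984), and deriving statistics from unlabelled configurations is familiar from Leinaas and Myrheim (1977).

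Formulations of the Schrödinger equation that are independent of frame or gauge are given by Fülöp and Katz (1998), Grabowska, Grabowski and Urbański (2006), and Wallace (2014). These works in physics start from numerical fields or bundles. What I add is an exact axiomatization that starts from an ordering of regions.

## 4 Determinism and Wave Function Realism

Baker (2020) argues that a deterministic theory can become indeterministic when only comparative facts are admitted, because the initial comparisons may omit a scale on which the evolution depends. Chen asks whether this happens in quantum mechanics. For NQM, it does not.

**Theorem 4.1 (Determinism Theorem).** *Suppose that two relations on the same space-time satisfy NQM and agree on all tracks lying between two distinct instants. Then they are identical.*

Proof: see Appendix, Step 8.

The interval can be arbitrarily short. Some interval is needed, since tracks have duration. The theorem does not assume that the two models share a mass or a force law. The comparisons within the interval fix both.

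The account also bears on Maudlin's (2013) objection that a literal reading of the wave function distinguishes physically equivalent states. Chen removes the distinctions due to normalization and overall phase. The same objection applies to the zero of energy, the standard of rest, and the spin basis. A realist about $\succeq$ is committed to none of these.

There are costs. Tracks are more complicated than N-regions, and this is part of the reason one primitive is enough. The periodic dependence on action is postulated in F3, and the later axioms rely on definitions in the geometric calculus. Finally, like Field's theory with the full logic of regions, NQM is subject to Shapiro's (1983) distinction between semantic and deductive conservativeness. I claim only the former.

## 5 Conclusion

Non-relativistic quantum mechanics has a nominalistic formulation in Field's sense. One ordering of regions of Galilean space-time determines the state, the spin, the statistics, the interaction, and the Born probabilities. Finitely many axioms on that ordering are necessary and sufficient for the Schrödinger dynamics.

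The result concerns regular solutions for a fixed number of particles of one species, with a spin-independent pair interaction. I have not treated several species, magnetic couplings, or particle creation. I have also left open why the Born weights should be understood as probabilities, which depends on one's solution to the measurement problem.

## Appendix: Proofs

**Step 1. Proof of Theorem 3.2.**

A *detour* of $\gamma$ is obtained by translating all its flags at time $t$ by $\lambda w(t)$. Here $w$ is a nonzero polygonal function with values in $\mathbb R^3$ that vanishes at both ends. A detour is a variant with the same value of $\int V\,\mathrm dt$.

The change in $T=\frac12\int|\dot x|^2\mathrm dt$ is a quadratic in $\lambda$ with positive leading coefficient and zero constant term. It therefore takes every nonnegative value. Hence every track has detours with every nonnegative lag, and has $\xi$-variants for all $\xi\in[-1,1]$.

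*Necessity.* Suppose $K$ exists. By the existence of detours, $p$ is a crest iff $K(p)$ is real and nonnegative, and it is bright iff $K(p)>0$. A $\xi$-variant of a crest $p$ has $\operatorname{Re}K=\xi K(p)$. F1–F3 follow. F4 holds with $r=K(q)/K(p)$, or with $r=0$ if $K(p)=0$.

*Sufficiency.* Assume F1–F4. If no crest were bright, F2 and F4 would make all tracks equivalent. So fix a bright crest $p_0$.

For a bright crest $p$ and a crest $q\preceq p$, the ratio in F4 is unique by F3. Call it $r(q,p)$. Every crest $p\succeq p_0$ is bright and has $r(p_0,p)>0$, since otherwise F4 would make all variants of $p_0$ equivalent. Two applications of F4 give

$$r(q,p')=r(q,p)\,r(p,p')$$

whenever $q\preceq p\preceq p'$ and $p,p'$ are bright. Therefore

$$A(q)=r(q,p)/r(p_0,p)$$

is independent of the choice of a crest $p\succeq q,p_0$.

Let $\gamma$ be a $\xi$-variant of a crest $q$, and $\delta$ a $\xi'$-variant of a crest $q'$. Use F4 to match both with variants of one crest $p\succeq q,q',p_0$. By F3,

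$$\gamma\succeq\delta\iff\xi A(q)\geq\xi'A(q').$$

Taking $\gamma=\delta$ shows that $J(\gamma)=\xi A(q)$ is independent of $q$. Define

$$K(\gamma)=A(q)e^{i\varphi(\gamma,q)}=J(\gamma)-iJ(\gamma'),$$

where $\gamma'$ is any variant with $\varphi(\gamma',\gamma)=\pi/2$. The second expression shows that $K$ is independent of $q$. Both required conditions hold, and $K(p_0)=1$. This is the explicit definition.

*Uniqueness.* Any $K'$ satisfying the two conditions has $K'(q)=r(q,p)K'(p)$. Hence $K'(q)=A(q)K'(p_0)$ on crests, and so $K'=K'(p_0)K$ on all tracks.

**Step 2. From $K$ to operators.**

Assume F1–F4 and Q1–Q4. The set $\mathcal C$ is open and connected, so any $a<b$ are joined by a track. By Theorem 3.2, $e^{-iS(\gamma)}K_\gamma(g)$ depends only on $a$, $b$, and $g$.

I use the Peter–Weyl theorem, that the matrix coefficients of the irreducible representations are complete in $L^2(\Gamma)$, and the Schur orthogonality relations (Folland 1995, ch. 5).

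The operator in Q1 for strand $j$ is the Casimir operator of the $j$th factor of $\Gamma$. It is symmetric, and it acts as $-s_j(s_j+1)$ on matrix coefficients of spins $(s_1,\dots,s_N)$. So $K_\gamma$ is orthogonal to these coefficients unless every $s_j=s$. Since $K\neq0$, the number $2s$ is an integer, and there are unique operators $M(a,b)$ on $W$ with

$$K_\gamma(g)=e^{iS(\gamma)}\operatorname{Tr}\big(U(g)M(a,b)\big).\tag{5}$$

Schur orthogonality gives, for any operator $B$ on $W$,

$$d\int\operatorname{Tr}(U(h)B)\,U(h)^{-1}\mathrm dh=B,\qquad d\int|\operatorname{Tr}(U(h)B)|^2\mathrm dh=\|B\|^2,$$

where $\|B\|$ is the Hilbert–Schmidt norm. Since $S$ is additive, the identities in Q2 and Q3 are equivalent to

$$\|M(a,b)\|^2=\rho(a)\rho(b),\qquad M(a,b)M(b,c)=\rho(b)M(a,c).\tag{6}$$

**Step 3. Factorization.**

Let $\Omega=\{a\in X:\rho(a)>0\}$. It is nonempty because $K\neq0$. By Q2, if $a\in\Omega$, then every $b$ sufficiently close to $a$ and not simultaneous with it is in $\Omega$. So every finite subset of $\Omega$ has both an earlier and a later element of $\Omega$.

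Take $a<b<c$ in $\Omega$, and put $B_1=M(a,b)$ and $B_2=M(b,c)$. By (6),

$$\|B_1B_2\|=\|B_1\|\,\|B_2\|>0.$$

Each entry of $B_1B_2$ is the inner product of a column of $B_1^*$ with a column of $B_2$. Equality must therefore hold in each of the corresponding Cauchy–Schwarz inequalities. So all nonzero columns of $B_1^*$ and $B_2$ lie on one line. Varying $a$ and $c$ separately shows that this line depends only on $b$. Call it $L_b$.

Choose $e(b)\in L_b$ with $|e(b)|^2=\rho(b)$. For $a<b$ in $\Omega$, the operator $M(a,b)$ has range $L_a$, and its adjoint has range $L_b$. By (6),

$$M(a,b)=\omega(a,b)\,e(a)e(b)^*,\qquad|\omega(a,b)|=1,\qquad\omega(a,b)\omega(b,c)=\omega(a,c).$$

Fix $o\in\Omega$. Put $\nu(a)=\omega(a,c)/\omega(o,c)$, for any $c\in\Omega$ later than $a$ and $o$. Two choices of $c$ give the same value, as we see by comparing each with a point later than both. Then $\omega(a,b)=\nu(a)\overline{\nu(b)}$.

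Define $\Psi=\nu e$ on $\Omega$, and $\Psi=0$ elsewhere. By (6), $M(a,b)=0$ if either argument is outside $\Omega$. Thus

$$M(a,b)=\Psi(a)\Psi(b)^*\quad\text{for all }a<b.\tag{7}$$

By (5), $K=K_\Psi$.

**Step 4. Proof of Theorem 3.3.**

*Smoothness.* Fix $b\in X$. The set $\Omega$ contains a nonempty open set of points not simultaneous with $b$. The segment between such a point $a$ and $b$ can leave $X$ only if some $x_i-x_j$ at $a$ is a multiple of the corresponding vector at $b$. This happens only for a null set of $a$. Choose $a$ outside that set. Then straight tracks join $a$ to every $b'$ near $b$.

Suppose $a<b$; the other case is symmetric. By irreducibility, the $U(g)$ span all operators on $W$. So, by (5), the entries of $M(a,b')$ are fixed linear combinations of finitely many values $e^{-iS}K_\gamma(g)$. These are $C^2$ in $b'$, by Q4 and the smoothness of $V$. Hence so is

$$\Psi(b')=M(a,b')^*\Psi(a)/\rho(a).$$

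*A uniqueness fact.* Let $F,F':X\to W$ be continuous and not identically zero. Then:

$$F'(a)F'(b)^*=F(a)F(b)^*\text{ for all }a<b\quad\Longrightarrow\quad F'=\zeta F\text{ with }\zeta\text{ constant and }|\zeta|=1.\tag{8}$$

Indeed, by continuity, each point where either function is nonzero has a later such point. So the two functions have the same zeros. Elsewhere $F'(a)=\zeta(a)F(a)$, with $\zeta(a)\overline{\zeta(b)}=1$ for $a<b$. Any two such points have a common later one, so $\zeta$ is constant and has modulus $1$.

*Statistics.* The value of $K$ does not depend on labels. So (5) gives $M(\sigma a,\sigma b)=P_\sigma M(a,b)P_\sigma^{-1}$. Apply (8) to $\Psi(a)$ and $P_\sigma^{-1}\Psi(\sigma a)$. We obtain (2) with some constants $\varepsilon(\sigma)$ of modulus $1$. Composing permutations shows that $\varepsilon$ is a homomorphism from $S_N$ to $U(1)$. It is therefore trivial or the sign.

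*Converse.* Let $\Psi$ be a wave function that represents $\succeq$. By continuity and irreducibility, $K_\Psi\neq0$. It satisfies the conditions of Theorem 3.2. So F1–F4 hold, and after rescaling $\Psi$ we have $K=K_\Psi$. Now (5) and (7) hold. They give Q1, Q4, and $\|\gamma\|=|\Psi(a)||\Psi(b)|$. Hence the limit in Q2 is $\rho=|\Psi|^2$. Then (6) holds, which gives the rest of Q2 and Q3.

**Step 5. Proof of Theorem 3.4.**

The stated transformation multiplies (4) by $|z|^2$, so it preserves the relation. Conversely, suppose both quadruples represent $\succeq$, and let $p$ be a bright crest. A variant $\delta$ of $p$ is a crest iff $\varphi(\delta,p)\in2\pi\mathbb Z$. The same holds for $\varphi'$.

Among detours of $p$, the least positive increase in $T$ that yields a crest is thus both $2\pi/\mu$ and $2\pi/\mu'$. So $\mu=\mu'$.

Put $Y=V'-V$. For every variant $\delta$ of $p$,

$$\varphi(\delta,p)-\varphi'(\delta,p)=\int_\delta Y\,\mathrm dt-\int_pY\,\mathrm dt.$$

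Detours leave the right side unchanged, and some detour of $\delta$ is a crest. So the right side always lies in $2\pi\mathbb Z$.

Given $y\in\mathcal C$, choose $\delta$ so that its path rests at $y$ during some interval. Displace the path by $\lambda w(t)u$, where $u\in\mathbb R^{3N}$ and $w\geq0$ is a tent function supported in that interval. For small $\lambda$, the integral of $Y$ is continuous in $\lambda$ and takes discrete values, so it is constant. Differentiating at $\lambda=0$ gives $u\cdot\nabla Y(y)=0$. Since $\mathcal C$ is connected, $Y$ is a constant $E$.

Replacing $\Psi'$ by $e^{iEt}\Psi'$, we may assume $V'=V$. Theorem 3.2 gives $K_{\Psi'}=\kappa K_\Psi$ for some $\kappa>0$, and Q1 then gives $s'=s$. Finally, (5), (7), and (8) give $\Psi'=\zeta\sqrt\kappa\,\Psi$.

**Step 6. Proof of Theorem 3.5.**

We may take $K=K_\Psi$. Consider a straight track from $a=(t,x)$ to $b=(t+\tau,y)$, with velocity $u=(y-x)/\tau$. Take derivatives at $a$, so that $D=-\partial_t-u\cdot\nabla$. Write $K=e^{iS}f$, where

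$$f=\langle\Psi(b),U(g)\Psi(t,x)\rangle,\qquad S=\frac{\mu|y-x|^2}{2\tau}-\tau\int_0^1V\big((1-r)x+ry\big)\,\mathrm dr.$$

As $\tau\to0$ with $a$ and $u$ fixed,

$$DS=\frac\mu2|u|^2-V(x),\qquad\nabla S=-\mu u+O(\tau),\qquad\Delta S=\frac{3N\mu}\tau+O(\tau).$$

Consequently,

$$e^{-iS}\,iDK=-\frac\mu2|u|^2f+Vf-i\partial_tf-iu\cdot\nabla f,$$

$$e^{-iS}\,\frac{\Delta K}{2\mu}=\frac{\Delta f}{2\mu}-iu\cdot\nabla f+\frac{3Ni}{2\tau}f-\frac\mu2|u|^2f+O(\tau).$$

The expression in D1 therefore equals $e^{iS}(H-i\partial_t)f+O(\tau)$. Put $Z=(H-i\partial_t)\Psi$. Since $S\to0$ and $b\to a$, the limit is

$$\langle\Psi(a),U(g)Z(a)\rangle.$$

At the later end we have $D=\partial_t+u\cdot\nabla$ and $\nabla S=\mu u+O(\tau)$. The same calculation gives the limit $\langle Z(b),U(g)\Psi(b)\rangle$. So (3) implies D1.

Conversely, D1 and irreducibility imply that $Z=0$ wherever $\Psi\neq0$. By continuity, $Z=0$ on the closure of that set. Outside the closure, $\Psi$ vanishes locally, so $Z=0$ there too.

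For tracks at rest, $\nabla K\to\langle\Psi(a),U(g)\nabla\Psi(a)\rangle$ at the earlier end, uniformly in $g$, and similarly at the later end. Schur orthogonality gives $\eta=|\nabla\Psi|^2$. The gradient of a $C^1$ function vanishes almost everywhere on its zero set. So D2 is exactly the bound in the definition of a regular solution.

**Step 7. Proof of Theorem 3.6.**

It suffices to treat generators of the group (1). Each map below is a standard covariance of (3), and preserves (2) and regularity. We check that it preserves (4) on each track.

- *Translations and spatial inversion.* Transport $\Psi$ without changing its values. Actions and turns are unchanged.
- *Rotations.* Let $h\in\Gamma$ have a lift of $O$ as each component, and put $\Psi'(t,Ox)=U(h)\Psi(t,x)$. The action is unchanged and $g'=hgh^{-1}$, so the factors $U(h)$ cancel.
- *Changes of unit.* For $\lambda_0,\lambda_1>0$, transport $\Psi$, and put $\mu'=\mu\lambda_0/\lambda_1^2$ and $V'(\lambda_1x)=V(x)/\lambda_0$. Actions and turns are unchanged.
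- *Boosts.* Let $G(t,x)=\mu\sum_j(u\cdot x_j+\frac12|u|^2t)$ and $\Psi'(t,x+ut)=e^{iG(t,x)}\Psi(t,x)$. Then $S'=S+G(b)-G(a)$, and the extra phases cancel.
- *Time reversal.* Each irreducible representation of $SU(2)$ commutes with an antiunitary operator. Let $\Theta$ be the $N$-fold tensor power of that operator, and put $\Psi'(-t,x)=\Theta\Psi(t,x)$. The ends are exchanged, $g'=g^{-1}$, and $S'=S$. Finally, $\langle\Theta\Psi(a),U(g^{-1})\Theta\Psi(b)\rangle=\langle\Psi(b),U(g)\Psi(a)\rangle$.

**Step 8. Proofs of Lemma 3.1 and Theorem 4.1.**

For our potentials, $H$ is self-adjoint on the Sobolev space $\mathsf H^2(\mathbb R^{3N};W)$ and bounded below (Kato 1951). Its quadratic form $\mathfrak h$ has domain $\mathsf H^1$.

The complement of $\mathcal C$ is a finite union of subspaces of codimension three. Almost every line parallel to a coordinate axis misses it, so a regular solution has $\Psi(t)\in\mathsf H^1$. Also, $C_c^\infty(\mathcal C;W)$ is dense in $\mathsf H^1$. To see this, cut off $\phi\in\mathsf H^1$ near $x_i=x_j$ at scale $\epsilon$. The squared norm of the extra gradient term is at most a constant times

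$$\int_{|x_i-x_j|<2\epsilon}\frac{|\phi|^2}{|x_i-x_j|^2},$$

which tends to zero by Hardy's inequality and dominated convergence.

Testing (3) against $\phi\in C_c^\infty(\mathcal C;W)$ gives

$$\langle\phi,\Psi(t)-\Psi(0)\rangle=-i\int_0^t\mathfrak h(\phi,\Psi(t'))\,\mathrm dt'.$$

By density and the local bound on the $\mathsf H^1$ norm, this holds for all $\phi\in\mathsf H^1$. Let $\Pi_n$ be the spectral projection of $H$ for $[-n,n]$. Taking $\phi$ in its range shows that $\Pi_n\Psi$ solves a linear differential equation with the bounded generator $-iH\Pi_n$. Hence $\Pi_n\Psi(t)=e^{-itH}\Pi_n\Psi(0)$. Now let $n\to\infty$.

Conversely, let $\Psi(0)$ lie in the range of $\Pi_n$. Then $t\mapsto e^{-itH}\Psi(0)$ is bounded in $\mathsf H^1$, and is smooth with values in the domain of every power of $H$. Since $V$ is smooth on $\mathcal C$, interior elliptic regularity and Sobolev embedding make it smooth on $X$. The $\Pi_n$ commute with permutations and tend strongly to the identity. This proves Lemma 3.1.

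For Theorem 4.1, represent both relations in one frame, using Theorems 3.3, 3.5, and 3.6. By Lemma 3.1, both solutions are nonzero at every time. The uniqueness arguments in Steps 1, 4, and 5 apply unchanged to the tracks within an open time interval, since variants occupy the same times. So $\mu'=\mu$, $s'=s$, $V'=V+E$, and $\Psi'=ze^{-iEt}\Psi$ during that interval. By Lemma 3.1, the last identity holds at all times. By Theorem 3.4, the relations coincide.

**Step 9. Proof of Theorem 3.7.**

For part 1, apply Lemma 2.1. A labelled track is described by $9N$ continuous functions of time, which give the endpoints of its flags. Its turns are the final values of $4N$ further continuous functions, which lift the rotations to unit quaternions starting at $1$. So being a track with given world-lines and turns is definable.

The function $v$ is given by a region. It is smooth iff some function of two variables lists its successive derivatives. The cosine is defined by its differential equation. Actions are finite sums of integrals over intervals, and averages over turns are integrals over a box of Euler angles. Step 1 defines $K$. Each of the ten axioms is therefore a formula of the language.

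Part 2 follows from Theorems 3.3–3.6.

For part 3, rescale $\Psi$ so that $K=K_\Psi$. Then $\rho=|\Psi|^2$. The Born probability of an open family $B$ at an instant is $\int_B\rho/\int\rho$, which is definable whenever $B$ is. As a straight track is shortened towards $a$, $K_\gamma(g)$ tends to

$$\chi_a(g)=\langle\Psi(a),U(g)\Psi(a)\rangle.$$

Choose an axis at each point of $a$, and let $g(\theta)$ consist of turns through $\theta_1,\dots,\theta_N$ about those axes. Then $U(g(\theta))=\sum_me^{-im\cdot\theta}R_m$, where $R_m$ projects onto the spin components $m=(m_1,\dots,m_N)$. Hence

$$|R_m\Psi(a)|^2=\frac1{(4\pi)^N}\int_{[0,4\pi]^N}e^{im\cdot\theta}\chi_a(g(\theta))\,\mathrm d\theta.$$

The right side is definable. Dividing by $\int\rho$ gives the joint Born density. ∎
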